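\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lind}{ld}
\DeclareMathOperator{\linp}{lin}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Powers of fiber products]{Powers of fiber products via one exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(R,\mm)$ and $(S,\nn)$ be standard graded polynomial rings over a field $k$, and let $F=I+J+\mm\nn$ be the fiber product of homogeneous ideals $I\subseteq\mm^2$ and $J\subseteq\nn^2$. We give a short proof, valid over every field, of the formula for $\reg F^s$ due to Nguyen--Vu and Do--Nguyen--Seyed Fakhari. It rests on the fact that $F^s/(\mm\nn)^s$ is the direct sum of two modules, one finite over $R$ and one finite over $S$, whose regularities can be read off. The same description of $F^s$ gives its depth. It also shows that the upper bound of Nguyen and Vu for the linearity defect of $F^s$ is an equality under their hypotheses.
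\end{abstract}

\maketitle

\section{Introduction}

The regularity of the powers of a homogeneous ideal is eventually a linear function of the exponent \cite{CHT,Kod}, but formulas valid for every exponent are rare. Fiber products are one class of ideals for which such formulas exist. The purpose of this note is to give an elementary explanation of them.

Let $R$ and $S$ be standard graded polynomial rings of positive dimension over a field $k$, with graded maximal ideals $\mm$ and $\nn$, and put $T=R\otimes_kS$. The \emph{fiber product} of homogeneous ideals $I\subseteq\mm^2$ and $J\subseteq\nn^2$ is the ideal $F=I+J+\mm\nn$ of $T$. Our main concern is the following result.

\begin{thm}[Theorem \ref{thm_reg} and Corollary \ref{cor_reg}]
\label{main1}
Let $k$ be any field, and suppose that $I$ and $J$ are not both zero. Then for all $s\ge1$,
\[
\reg F^s=\max_{i\in[1,s]}\bigl\{\reg(\mm^{s-i}I^i)+s-i,\ \reg(\nn^{s-i}J^i)+s-i\bigr\}.
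\]
If each of $I$ and $J$ is generated in a single degree, then
\[
\reg F^s=\max_{i\in[1,s]}\bigl\{\reg I^i+s-i,\ \reg J^i+s-i\bigr\}.
\]
\end{thm}

Nguyen and Vu \cite[Theorems 1.1 and 5.1]{NV} proved this when $\chara k=0$ or $I$ and $J$ are monomial ideals. They build $F^s$ by a chain of Betti splittings, which come from differential criteria for the vanishing of maps of Tor. Do, Nguyen and Seyed Fakhari \cite[Theorem 1.4]{DNS} later obtained the general formula in all characteristics. They compare $F^s$ with the larger ideal $(I+\nn)^s\cap(J+\mm)^s$, and analyze the regularity of the finite length quotient of the two.

We compare $F^s$ with the smaller ideal $(\mm\nn)^s$ instead. Sorting its elements by bidegree gives an exact sequence
\[
0\longrightarrow(\mm\nn)^s\longrightarrow F^s\longrightarrow A\oplus B\longrightarrow0.
\]
As an $R$-module, $A$ is a finite direct sum of copies of the ideals $\mm^{s-i}I^i$, shifted by $s-i$, and $B$ has the same description over $S$. Regularity can be computed over the smaller rings, so the first maximum in Theorem \ref{main1} is just $\reg(A\oplus B)$. The term $(\mm\nn)^s$ has regularity $2s$, which is too small to interfere. This is the whole proof. No map of Tor or of local cohomology has to be determined, and no result on powers of sums of ideals is needed.

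Several ingredients have appeared before. The expansion of $F^s$ from which we start is in \cite[Proposition 4.4]{NV} and \cite[Section 2]{DNS}. The bigrading of $T$ is used in \cite[Section 3]{DNS}, and restriction of scalars to $R$ is applied to symbolic powers of $I+\nn$ in \cite[Section 2]{DNS}. What we add is the observation that factoring out $(\mm\nn)^s$ separates $I$ from $J$ completely.

The other two main theorems of \cite{NV} can be treated with the same decomposition. For the depth, it suffices to write down one socle element.

\begin{thm}[Theorem \ref{thm_depth}]
\label{main2}
Let $k$ be any field, and suppose that $I$ and $J$ are not both zero. Then $\depth(T/F^s)=0$ for all $s\ge2$.
\end{thm}

This is \cite[Theorem 1.2]{NV}, in the characteristic-free form of \cite[Proposition 1.3]{DNS}. For the linearity defect, denoted $\lind$, we get more than was stated in \cite{NV}.

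\begin{thm}[Theorem \ref{thm_ld}]
\label{main3}
Over any field, $\lind_TF=\max\{\lind_RI,\lind_SJ\}$, and $\lind_TF^s\ge\max\{\lind_RI^s,\lind_SJ^s\}$ for all $s\ge 1$. If $\chara k=0$, or if $I$ and $J$ are monomial ideals, then for all $s\ge1$,
\[
\lind_TF^s=\max_{i\in[1,s]}\bigl\{\lind_R(\mm^{s-i}I^i),\ \lind_S(\nn^{s-i}J^i)\bigr\}.
\]
\end{thm}

In \cite[Theorem 1.3]{NV} the last formula appears as an upper bound for $\lind_TF^s$, and \cite[Question 7.3]{NV} asks whether equality holds. Theorem \ref{main3} answers this in characteristic zero and for monomial ideals. Here we keep the filtration and the Tor-vanishing statement of \cite{NV}, with proofs included. The new step is a comparison of bidegrees.

Section \ref{sect_background} lists the standard facts that we use, and Section \ref{sect_decomp} contains the decomposition of $F^s$. Regularity, depth and linearity defect are the subjects of Sections \ref{sect_reg}, \ref{sect_depth} and \ref{sect_ld}. The proof of Theorem \ref{main1} is contained in Sections \ref{sect_decomp} and \ref{sect_reg}.

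\section{Background}
\label{sect_background}

The rings $R,S,T$ are as in the introduction. Modules are finitely generated and graded, and $\otimes$ means $\otimes_k$. In products such as $\mm\nn$, ideals of $R$ and $S$ are extended to $T$. The ring $T$ is bigraded, with $R_a\otimes S_b$ in bidegree $(a,b)$.

\subsection{Regularity}
For an $R$-module $M$,
\[
\reg M=\sup\{j-i:\Tor^R_i(k,M)_j\ne0\}=\sup\{i+j:H^i_\mm(M)_j\ne0\},
\]
so that $\reg 0=-\infty$. We use the following textbook facts; see \cite[Chapter 4]{Eis}.
\begin{enumerate}[\quad\rm(R1)]
\item The regularity of $M$ is at least the degree of any minimal homogeneous generator. If $M$ has finite length, it is the top degree of $M$.
\item For an exact sequence $0\to M'\to M\to M''\to0$,
\begin{align*}
\reg M&\le\max\{\reg M',\reg M''\},\\
\reg M'&\le\max\{\reg M,\reg M''+1\},\\
\reg M''&\le\max\{\reg M,\reg M'-1\}.
\end{align*}
\item A $T$-module killed by a power of $\nn$ has the same regularity over $T$ as over $R$. Indeed, its \v{C}ech complexes on the variables of $T$ and on the variables of $R$ coincide.
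\item The tensor product of minimal free resolutions over $R$ and over $S$ is a minimal free resolution over $T$. Since $\mm^s$ and $\nn^s$ have linear resolutions, so does $(\mm\nn)^s=\mm^s\otimes\nn^s$. In particular, $\reg(\mm\nn)^s=2s$.
\end{enumerate}

\subsection{Linearity defect}
\label{subsect_ld}
This subsection is needed only in Section \ref{sect_ld}. Write the differentials of the minimal free resolution of $M$ as matrices in homogeneous bases, and replace all entries of degree at least $2$ by zero. The result is a complex $\linp M$, the \emph{linear part} of the resolution \cite{EFS,HIy}. Up to isomorphism it does not depend on the bases. The \emph{linearity defect} of $M\neq 0$ is
\[
\lind M=\sup\{i:H_i(\linp M)\ne0\},
\]
and $\lind 0=0$. For a bigraded $T$-module we use bihomogeneous bases, so $\linp M$ is a complex of bigraded modules. Two properties follow from the definition.
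\begin{enumerate}[\quad\rm(L1)]
\item For an $R$-module $M$ and an $S$-module $N$, we have $\linp(M\otimes N)\cong\linp M\otimes\linp N$, by (R4).
\item Let $0\to M'\to M\to M''\to0$ be an exact sequence of bigraded $T$-modules whose connecting maps on $\Tor^T(k,-)$ are all zero. Then there is an exact sequence of bigraded complexes
\[
0\to\linp M'\to\linp M\to\linp M''\to0.
\]
Indeed, the Betti numbers add, so the horseshoe resolution of $M$ is minimal. Its matrices are block triangular, and remain so when entries are erased.
\end{enumerate}
An ideal $L$ is \emph{componentwise linear} \cite{HH} if, for every $j$, the ideal generated by $L_j$ is zero or has regularity $j$.

\section{A decomposition of the powers}
\label{sect_decomp}

\begin{notn}
\label{notn}
Let $k$ be any field, let $I\subseteq\mm^2$ and $J\subseteq\nn^2$ be homogeneous ideals, and let $F=I+J+\mm\nn$. Fix $s\ge1$. For $0\le a,b\le s$, put
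\[
P_b=\mm^bI^{s-b}\subseteq R,\qquad Q_a=\nn^aJ^{s-a}\subseteq S.
\]
Since $I\subseteq\mm^2$ and $J\subseteq\nn^2$, these form chains
\[
P_0\subseteq P_1\subseteq\cdots\subseteq P_s=\mm^s,\qquad Q_0\subseteq Q_1\subseteq\cdots\subseteq Q_s=\nn^s.
\]
Finally, put $U=\sum_{b=0}^sP_b\nn^b$ and $V=\sum_{a=0}^s\mm^aQ_a$. These are ideals of $T$.
\end{notn}

\begin{lem}
\label{lem_decomp}
We have $F^s=U+V$ and, as bigraded vector spaces,
\begin{equation}
\label{eq_decomp}
F^s=(\mm\nn)^s\ \oplus\ \bigoplus_{b=0}^{s-1}(P_b\otimes S_b)\ \oplus\ \bigoplus_{a=0}^{s-1}(R_a\otimes Q_a).
\end{equation}
With $A=U/(\mm\nn)^s$ and $B=V/(\mm\nn)^s$, there is an exact sequence of $T$-modules
\begin{equation}
\label{eq_seq}
0\longrightarrow(\mm\nn)^s\longrightarrow F^s\longrightarrow A\oplus B\longrightarrow0.
\end{equation}
Moreover, $\nn^sA=0$ and $A\cong\bigoplus_{b=0}^{s-1}P_b\otimes S_b$ as graded $R$-modules. The symmetric statements hold for $B$.
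\end{lem}

\begin{proof}
The ideal $F^s$ is the sum of the products $I^pJ^q(\mm\nn)^r$ with $p+q+r=s$. Since $IJ\subseteq(\mm\nn)^2$, only those with $p=0$ or $q=0$ are needed. Thus $F^s=U+V$.

We have $P_b\nn^b=\bigoplus_{c\ge b}P_b\otimes S_c$, and the $P_b$ increase to $\mm^s$. Hence, as $R$-modules,
\[
U=(\mm\nn)^s\oplus\bigoplus_{b=0}^{s-1}(P_b\otimes S_b),
\]
and similarly for $V$. The summands in \eqref{eq_decomp} live in the bidegrees
\begin{equation}
\label{eq_regions}
({\ge}s,{\ge}s),\qquad({\ge}s,b)\ \text{ for }b<s,\qquad(a,{\ge}s)\ \text{ for }a<s,
\end{equation}
respectively. These sets are pairwise disjoint, so the sum is direct and $U\cap V=(\mm\nn)^s$. This gives \eqref{eq_seq}. Finally, $\nn^sA=0$ because $U\subseteq\mm^sT$.
\end{proof}

\section{Regularity}
\label{sect_reg}

\begin{thm}
\label{thm_reg}
With Notation \ref{notn},
\[
\reg F^s=\max_{i\in[1,s]}\bigl\{2s,\ \reg(\mm^{s-i}I^i)+s-i,\ \reg(\nn^{s-i}J^i)+s-i\bigr\}.
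\]
The term $2s$ can be omitted unless $I=J=0$.
\end{thm}

\begin{proof}
By (R2) and (R4), the sequence \eqref{eq_seq} gives
\[
\reg F^s\le\max\{2s,\reg(A\oplus B)\},\qquad\reg(A\oplus B)\le\max\{\reg F^s,2s-1\}.
\]
Also $\reg F^s\ge2s$, since $F^s$ is non-zero and generated in degrees at least $2s$. Therefore
\[
\reg F^s=\max\{2s,\reg A,\reg B\}.
\]
By (R3), we may compute $\reg A$ over $R$. The $R$-module $P_b\otimes S_b$ is a direct sum of $\dim_kS_b\ge1$ copies of $P_b(-b)$, so Lemma \ref{lem_decomp} yields
\[
\reg A=\max_{0\le b<s}\{\reg P_b+b\}=\max_{i\in[1,s]}\{\reg(\mm^{s-i}I^i)+s-i\}.
\]
The same applies to $B$. For the last assertion, if $I\ne0$ then $\reg I^s\ge2s$, and likewise for $J$.
\end{proof}

\begin{cor}
\label{cor_reg}
Suppose that $I$ and $J$ are not both zero and that each is generated in a single degree. Then
\[
\reg F^s=\max_{i\in[1,s]}\bigl\{\reg I^i+s-i,\ \reg J^i+s-i\bigr\}.
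\]
\end{cor}

We need the well-known formula for the regularity of a truncation; compare \cite[Proposition 1.4]{EU} and \cite[Lemma 5.3]{NV}.

\begin{lem}
\label{lem_trunc}
If $L$ is a non-zero ideal of $R$ generated in degree $d$, then $\reg(\mm^cL)=\max\{\reg L,d+c\}$ for all $c\ge0$.
\end{lem}

\begin{proof}
The quotient $L/\mm^cL$ vanishes in degrees $\ge d+c$, so its regularity is less than $d+c$. By (R2),
\[
\reg(\mm^cL)\le\max\{\reg L,d+c\},\qquad\reg L\le\max\{\reg(\mm^cL),d+c-1\}.
\]
Since $\reg(\mm^cL)\ge d+c$ by (R1), the formula follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_reg}]
Suppose that $I\ne0$ is generated in degree $d\ge2$. By Lemma \ref{lem_trunc},
\[
\reg(\mm^{s-i}I^i)+s-i=\max\{\reg I^i+s-i,\ di+2(s-i)\}.
\]
As $di+2(s-i)\le ds\le\reg I^s$, the second entry does not affect the maximum over $i\in[1,s]$. Argue in the same way for $J$, and apply Theorem \ref{thm_reg}.
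\end{proof}

\section{Depth}
\label{sect_depth}

\begin{thm}
\label{thm_depth}
With Notation \ref{notn}, if $s\ge2$ and $I,J$ are not both zero, then $\depth(T/F^s)=0$.
\end{thm}

\begin{proof}
Say $I\ne0$, and let $f\in I$ be a non-zero form of least degree $d\ge 2$. Choose variables $x\in R$ and $y\in S$, and put $w=fx^{s-2}y^{s-1}$. The ideal $P_{s-1}=\mm^{s-1}I$ is zero in degree $d+s-2$, so $w\notin F^s$ by \eqref{eq_decomp}. On the other hand, $\mm w\subseteq I(\mm\nn)^{s-1}$, and $\nn w\subseteq(\mm\nn)^s$ because $d+s-2\ge s$. Thus $w$ is a non-zero socle element of $T/F^s$.
\end{proof}

\section{Linearity defect}
\label{sect_ld}

\begin{thm}
\label{thm_ld}
With Notation \ref{notn}, we have $\lind_TF^s\ge\max\{\lind_RI^s,\lind_SJ^s\}$. Suppose in addition that one of the following holds:
\begin{enumerate}[\quad\rm(i)]
\item $\chara k=0$;
\item $I$ and $J$ are monomial ideals;
\item $I^t$ and $J^t$ are componentwise linear for $1\le t<s$.
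\end{enumerate}
Then
\[
\lind_TF^s=\max_{i\in[1,s]}\bigl\{\lind_R(\mm^{s-i}I^i),\ \lind_S(\nn^{s-i}J^i)\bigr\}.
\]
\end{thm}

Condition (iii) is empty for $s=1$, so the theorem includes the formula for $\lind_TF$ over any field.

The next lemma is essentially \cite[Lemma 4.1]{NV}, where it is deduced from criteria in \cite{A,NV2}. We prove it directly, using the classical homotopies of the Koszul complex.

\begin{lem}
\label{lem_tor}
Assume {\rm(i)}, {\rm(ii)} or {\rm(iii)}. For $0\le b<s$, the inclusion $P_b\subseteq P_{b+1}$ induces the zero map on $\Tor^R(k,-)$.
\end{lem}

\begin{proof}
Let $(K,\partial)$ be the Koszul complex on the variables $x_1,\dots,x_m$ of $R$, with $\partial e_j=x_j$ and $\deg e_j=1$. For an ideal $L$ we have $\Tor^R(k,L)=H(LK)$. We must show that every homogeneous cycle $z\in P_bK_i$ is a boundary in $P_{b+1}K$.

(i) The ideal $P_b$ is spanned by products of an element of $R$, $b$ variables, and $s-b$ elements of $I$. Differentiating one factor gives an element of $P_b$, of $\mm^{b-1}I^{s-b}$ (only if $b\ge1$), or of $\mm^{b+1}I^{s-b-1}$. All three lie in $P_{b+1}$, because $I\subseteq\mm^2$. So the operator $h=\sum_je_j\wedge\frac{\partial}{\partial x_j}$ maps $P_bK$ into $P_{b+1}K$. By Euler's formula, $\partial h+h\partial$ multiplies each homogeneous element by its degree. Hence $z=\partial(hz)/\deg z$, where $\deg z\ge s>0$.

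(ii) Dividing one factor by $x_j$ instead of differentiating it, we see that $u/x_j\in P_{b+1}$ for every monomial $u\in P_b$ divisible by $x_j$. We may assume that $z$ is multihomogeneous. Choose $j$ such that the $j$th entry of its multidegree is positive, and write $z=z'+e_j\wedge z''$ with $z',z''$ not involving $e_j$. Then $x_j$ divides $z'$, and $z'/x_j\in P_{b+1}K$. From $\partial z=0$ we get $\partial z'=-x_jz''$, whence $z=\partial(e_j\wedge z'/x_j)$.

(iii) Let $d$ be the degree of the coefficients of $z$, and let $L$ be the ideal generated by $(P_{b+1})_{d-1}$. Since $P_b\subseteq\mm P_{b+1}$, we have $z\in LK$. Now $L$ is $\mm^{b+1}$ times the ideal generated by $(I^{s-b-1})_{d-b-2}$, and $I^{s-b-1}$ is componentwise linear (this includes $I^0=R$). So $\reg L\le d-1$ by Lemma \ref{lem_trunc}. Thus $H_i(LK)_{i+d}=0$, and $z$ is a boundary in $LK\subseteq P_{b+1}K$.
\end{proof}

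\begin{proof}[Proof of Theorem \ref{thm_ld}]
By \eqref{eq_decomp}, the part of $F^s$ in bidegrees $(*,0)$ is $I^s$. The part of its minimal bigraded free resolution in these bidegrees is therefore the minimal $R$-free resolution of $I^s$. Likewise the part of $\linp F^s$ in these bidegrees is $\linp I^s$. This and the symmetric statement for $J$ give the first inequality. Now assume (i), (ii) or (iii).

\medskip
\noindent
\textsf{Step 1.} As in \cite[Section 4]{NV}, we pass from $(\mm\nn)^s$ to $F^s$ by adding one ideal at a time:
\[
P_{s-1}\nn^{s-1},\ \dots,\ P_0\nn^0,\quad\text{and then}\quad\mm^{s-1}Q_{s-1},\ \dots,\ \mm^0Q_0.
\]
At a step $G'\subseteq G=G'+P_b\nn^b$ we have $P_{b+1}\nn^{b+1}\subseteq G'\subseteq\nn^{b+1}T$. Hence $G'\cap P_b\nn^b=P_b\nn^{b+1}$, and
\[
G/G'\cong P_b\nn^b/P_b\nn^{b+1}\cong P_b\otimes(\nn^b/\nn^{b+1}).
\]
By naturality, the connecting map $\Tor^T_{i+1}(k,G/G')\to\Tor^T_i(k,G')$ factors through the map on $\Tor_i^T(k,-)$ induced by
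\[
P_b\otimes\nn^{b+1}\subseteq P_{b+1}\otimes\nn^{b+1}\subseteq G'.
\]
That map is zero, by Lemma \ref{lem_tor} and the K\"unneth formula. At a step $G=G'+\mm^aQ_a$ we have $\mm^{a+1}Q_{a+1}\subseteq G'\subseteq\mm^{a+1}T$, since $U\subseteq\mm^sT$, and the symmetric argument applies.

By (L1) and (L2), the complex $\linp F^s$ thus has a finite bigraded filtration with quotients
\[
\linp(\mm\nn)^s,\qquad\linp P_b\otimes\linp(\nn^b/\nn^{b+1}),\qquad\linp(\mm^a/\mm^{a+1})\otimes\linp Q_a\qquad(0\le a,b<s).
\]

\medskip
\noindent
\textsf{Step 2.} The modules $(\mm\nn)^s$, $\nn^b/\nn^{b+1}$ and $\mm^a/\mm^{a+1}$ have linear resolutions, which are their own linear parts. So the homologies of the quotients above are
\[
(\mm\nn)^s\ \text{(in homological degree $0$)},\qquad H(\linp P_b)\otimes S_b,\qquad R_a\otimes H(\linp Q_a).
\]
The complexes $\linp P_b$ and $\linp Q_a$ vanish in internal degrees less than $s$. Hence these homologies again live in the pairwise disjoint sets \eqref{eq_regions}. In any given bidegree, all quotients of the filtration but at most one are therefore exact, and no cancellation can occur. For $i\ge1$ we obtain an isomorphism of vector spaces
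\[
H_i(\linp F^s)\cong\bigoplus_{b=0}^{s-1}\bigl(H_i(\linp P_b)\otimes S_b\bigr)\ \oplus\ \bigoplus_{a=0}^{s-1}\bigl(R_a\otimes H_i(\linp Q_a)\bigr).
\]
As $R_a$ and $S_b$ are non-zero, $\lind_TF^s$ is the maximum of the numbers $\lind_RP_b$ and $\lind_SQ_a$ for $0\le a,b<s$.
\end{proof}

\begin{rem}
For $s=1$ the proof applies to Koszul algebras $R$ and $S$, which is the setting of \cite[Theorem 3.4]{NV}. In that case $k$, $\mm$ and $\nn$ still have linear resolutions. Lemma \ref{lem_tor} holds because $\Tor^R_i(k,I)$ lives in degrees $\ge i+2$, while $\Tor^R_i(k,\mm)$ lives in degree $i+1$.

For $s\ge2$, conditions (i)--(iii) enter only through Lemma \ref{lem_tor}. We do not know whether the formula of Theorem \ref{thm_ld} holds for arbitrary ideals in positive characteristic.
\end{rem}

\end{document}
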